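\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tX}{\tilde X^\theta}
\newcommand{\tY}{\tilde Y^\theta}
\begin{document}
\title[Optimal gain of Gevrey regularity]{Optimal gain of Gevrey regularity in space and time for semilinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the Gevrey regularity which solutions of Schr\"odinger equations with derivative nonlinearity gain from the decay of their data. If $\exp(\ep\jx^{1/s})u_0\in H^\theta$ with $s>0$ and $\theta>n/2+1$, then for $t\ne0$ the solution is of Gevrey order $\max\{1,2s\}$ in time and $\max\{1,s\}$ in space. In particular, Gaussian decay gives analyticity in space-time. The data may be large, and the nonlinearity may be either gauge invariant or holomorphic. Neither order can be lowered.
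\end{abstract}
\maketitle

\section{Introduction}
We consider the initial value problem
\begin{equation}\label{pde}
\p_tu-i\Delta u=f(u,\p u),\qquad u(0,x)=u_0(x),
\end{equation}
for a complex-valued function of $t\in\R$ and $x\in\R^n$, where $n\ge1$ and $\p=(\p_1,\dots,\p_n)$. The nonlinearity is always real-analytic on $\C^{1+n}=\R^{2+2n}$, with $f(z)=O(|z|^3)$ near $z=0$. It is called \emph{gauge invariant} if
\begin{equation}\label{gauge}
f(e^{i\omega}z)=e^{i\omega}f(z)\quad\text{for}\quad z\in\C^{1+n},\ \omega\in\R,
\end{equation}
and \emph{holomorphic} if it is an entire function of $z\in\C^{1+n}$. For example, $|\p u|^2\p_1u$ is gauge invariant, while $u^3$ and $u^2\p_1u$ are holomorphic.

We write $\jx=(1+|x|^2)^{1/2}$ and $D=-i\p$. The norm and inner product of $L^2(\R^n)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and the norm of the Sobolev space $H^\theta$ is $\|\cdot\|_\theta$. The Schwartz class is $\Sch$, and $\mathscr B^N$ is the space of functions with bounded continuous derivatives up to order $N$.

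Our starting point is the following theorem.

\begin{theorem}[Chihara {\cite[Theorem~2]{chihara2}}]\label{old}
Suppose that $f$ is gauge invariant and extends from $\R^{2+2n}$ to an entire function on $\C^{2+2n}$. Let $\theta>n/2+3$, $s\ge1$, $\ep>0$ and $\exp(\ep\jx^{1/s})u_0\in H^\theta$. Then \eqref{pde} has a unique solution in $C([-T,T];H^\theta)$ with $T=T(\|u_0\|_\theta)>0$, and for some $M,\rho>0$ and all $m$, $\alpha$,
\[
\|\jx^{-2m-|\alpha|}\p_t^m\p^\alpha u(t)\|_\theta\le M(\rho|t|)^{-2m-|\alpha|}m!^{2s}\alpha!^s,\qquad 0<|t|\le T.
\]
\end{theorem}

This never gives more than Gevrey order $2$ in time, even for compactly supported data. Chihara suggested that the restriction $s\ge1$ is not optimal. He showed that free solutions obey the same estimate for all $s\ge1/2$. For one special equation in one dimension, which a gauge transform reduces to the free equation, he obtained the bound $m!^{2s}\alpha!^{\max\{1,s\}}$ for $s\ge1/2$; see \cite[Section~8]{chihara2}.

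We settle the question for all $s>0$. Let $\theta>n/2+1$, which is the range where the $H^\theta$-norm controls $(u,\p u)$ in $L^\infty$. By Lemma~\ref{lwp}, every $u_0\in H^\theta$ generates a maximal solution $u\in C((-T_-,T_+);H^\theta)$, and $T_\pm$ have a positive lower bound depending only on $\|u_0\|_\theta$. The solution is unique in a local smoothing class. If $\theta>n/2+2$ it is unique among continuous $H^\theta$-valued solutions, so it extends the solution of Theorem~\ref{old}. Put
\[
\tau=\max\{1,2s\},\qquad\sigma=\max\{1,s\}.
\]

\begin{theorem}\label{main}
Let $f$ be gauge invariant, $\theta>n/2+1$, $s>0$, $\ep>0$ and $\exp(\ep\jx^{1/s})u_0\in H^\theta$. For each compact interval $I\subset(-T_-,T_+)$ there are $M,\rho>0$ such that
\begin{equation}\label{gev}
\|\jx^{-2m-|\alpha|}\p_t^m\p^\alpha u(t)\|_\theta\le M(\rho|t|)^{-2m-|\alpha|}m!^{\tau}\alpha!^{\sigma}
\end{equation}
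for all $t\in I\setminus\{0\}$ and all $m$, $\alpha$. In particular, if $s\le1/2$, then $u$ is real-analytic in $(t,x)$ for $t\ne0$.
\end{theorem}

The same orders are gained for a class of equations with no gauge invariance.

\begin{theorem}\label{hol}
Let $f$ be holomorphic, and keep the other hypotheses of Theorem~\ref{main}. Then there are $M,\rho>0$ such that
\begin{equation}\label{gevinf}
\|\jx^{-2m-|\alpha|}\p_t^m\p^\alpha u(t)\|_{L^\infty}\le M(\rho|t|)^{-2m-|\alpha|}m!^{\tau}\alpha!^{\sigma}
\end{equation}
for all $t\in I\setminus\{0\}$ and all $m$, $\alpha$.
\end{theorem}

The next theorem shows that both exponents are optimal in Theorems~\ref{main} and~\ref{hol}, for every $s>0$. Note that \eqref{gev} implies \eqref{gevinf}.

\begin{theorem}\label{sharp}
Let $f$ be gauge invariant or holomorphic.

{\rm(i)} Let $t_0>0$ and $u_0=c\exp(-i|x|^2/4t_0-2\ep\jx^{1/s})$. For almost every sufficiently small $c\in\R$ the solution exists beyond $t_0$, the function $u(\cdot,0)$ is of no Gevrey order $\kappa\in[1,2s)$ near $t_0$, and $u(t_0,\cdot)$ is of no Gevrey order $\kappa\in[1,s)$ near $0$.

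{\rm(ii)} If $u_0\in C_0^\infty\setminus\{0\}$, then \eqref{gevinf} fails on every interval $(0,T]$ when $\tau$ is replaced by a number less than $1$.

{\rm(iii)} Suppose that $f(u,v)=u\,q(u,v)$, where $q$ extends to an entire function on $\C^{2+2n}$, and let $u_0$ be as in Theorem~\ref{main}. If \eqref{gevinf} holds on $(0,T]$ for $m=0,1$ with $\sigma$ replaced by a number less than $1$, then $f(u,\p u)=0$ on $[0,T]\times\R^n$.
\end{theorem}

Thus the factor $m!^{2s}$ of Theorem~\ref{old} persists down to $s=1/2$, but the factor $\alpha!^s$ does not. With $s<1$, the estimate of Theorem~\ref{old} is false for every nonzero datum when $f=\pm i|u|^2u$. Part (iii) also applies to $f=\p_x(|u|^2u)$ and to Chihara's special equation. We do not decide whether some individual nonlinearity not divisible by $u$ allows a spatial exponent below $1$.

Gain of spatial analyticity from exponential decay goes back to Hayashi and Saitoh \cite{hs}. Small solutions of one-dimensional derivative equations were treated by Hayashi, Naumkin and Pipolo \cite{hnp}. Hayashi and Kato \cite{hk} proved space-time analyticity under Gaussian decay for gauge invariant $f=f(u)$, by means of the pseudo-conformal generator; see also \cite{ho}. For the holomorphic powers $u^{1+4/n}$, $n=1,2,4$, analytic solutions with small exponentially decaying data were constructed in \cite{hn}, and quadratic equations are studied in analytic Hardy spaces in \cite{hoshino}. As for local existence with large data, the range $\theta>(n+3)/2$ is covered by \cite{mmt}, and the threshold $n/2+1$ appears in \cite{bt} for quadratic nonlinearities.

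To prove Theorem~\ref{main} we apply Galilean and pseudo-conformal transformations to the solution and regard their parameters as variables in the implicit function theorem. This device is borrowed from parabolic theory \cite{angenent}. The transformed equation contains the unbounded coefficient $x$. We show that it is nevertheless analytic in the parameters, in a space where $x$ and $\p$ have the same strength. For holomorphic $f$ the same transformations continue approximate solutions to $\im t>0$, and a nonlinear heat equation continues them to $\im t<0$.

Section~\ref{spaces} introduces the function spaces. Sections~\ref{linear} and~\ref{nonlinear} contain the linear and nonlinear estimates, and Section~\ref{energy} the local theory. Theorems~\ref{main}, \ref{hol} and~\ref{sharp} are proved in Sections~\ref{proof}, \ref{holsec} and~\ref{remarks}.

\section{Function spaces}\label{spaces}
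Replacing $u(t)$ by $\bar u(-t)$ preserves the form of all our hypotheses, so we work on $I=[0,T]$. Constants may depend on $n$, $\theta$, $f$ and an upper bound for $T$. We fix $\theta>n/2+1$ and put
\[
L=\p_t-i\Delta,\quad N=[\theta]+2,\quad\delta=\tfrac12\min\{1,\theta-n/2-1\},\quad\theta_0=\theta-\delta/2,
\]
\[
Zv=(v,\p v),\qquad\tilde Zv=(v,\p v,xv),\qquad F(v)=f(Zv).
\]
The \emph{spectrum} of a function is the support of its Fourier transform in $x$. The letters $\lambda,\mu,\nu$ range over $\{1,2,4,\dots\}$. Fix a real even $\chi\in C_0^\infty$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Set $v_{\le\lambda}=\chi(D/\lambda)v$ and $v_\lambda=P_\lambda v=v_{\le\lambda}-v_{\le\lambda/2}$, with $v_{\le1/2}=0$. The spectrum of $v_\lambda$ lies in $\Omega_\lambda$, where $\Omega_1=\{|\xi|\le2\}$ and $\Omega_\lambda=\{\lambda/2\le|\xi|\le2\lambda\}$ for $\lambda\ge2$.

We use dyadic versions of the norms of Kenig, Ponce and Vega \cite{kpv}; compare \cite{mmt}. Write $L^pL^q=L^p(I;L^q(\R^n))$. Let $\|g\|_{\ell^pL^q}$ be the $\ell^p$-norm of the numbers $\|g\|_{L^q(I\times Q)}$, where $Q$ runs over the unit lattice cubes. Define
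\begin{gather*}
\|w\|_{X_\lambda}=\|w\|_{L^\infty L^2}+\lambda^{1/2}\|w\|_{\ell^\infty L^2},\\
\|g\|_{Y_\lambda}=\inf_{g=g'+g''}\bigl(\|g'\|_{L^1L^2}+\lambda^{-1/2}\|g''\|_{\ell^1L^2}\bigr).
\end{gather*}
Then
\begin{equation}\label{basic}
\begin{gathered}
\iint|wg|\le\|w\|_{X_\lambda}\|g\|_{Y_\lambda},\qquad
\|Aw\|_{Y_\lambda}\le\lambda^{-1}\|A\|_{\ell^1L^\infty}\|w\|_{X_\lambda},\\
\|g\|_{Y_\lambda}\le\max\{1,\mu/\lambda\}^{1/2}\|g\|_{Y_\mu}.
\end{gathered}
\end{equation}
All these norms are monotone in the modulus of the function, and translations in $x$ are uniformly bounded in them. Hence $q(D/\lambda)$ with $q\in\Sch$ is bounded uniformly in $\lambda$, also after a weight $\jx^k$ is inserted.

For $\vartheta>0$ let $Y^\vartheta$ and $X^\vartheta=\{v\in C(I;H^\vartheta):Lv\in Y^\vartheta\}$ be normed by
\[
\|g\|_{Y^\vartheta}^2=\sum_\lambda\lambda^{2\vartheta}\|g_\lambda\|_{Y_\lambda}^2,\qquad
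\|v\|_{X^\vartheta}=\|v(0)\|_\vartheta+\|Lv\|_{Y^\vartheta}.
\]
We have $L^1H^\vartheta\subset Y^\vartheta\subset L^1H^{\vartheta-1}$. The weighted spaces $\Sigma^\theta$, $\tY$ and $\tX\subset X^\theta$ are defined by the norms
\begin{gather*}
\|\phi\|_{\Sigma^\theta}=\|\phi\|_\theta+\|\jx^\theta\phi\|,\qquad
\|g\|_{\tY}=\|g\|_{Y^\theta}+\|\jx^\theta g\|_{L^1L^2},\\
\|v\|_{\tX}=\|v(0)\|_{\Sigma^\theta}+\|Lv\|_{\tY}.
\end{gather*}
By Lemma~\ref{free} below, $\|v\|_{L^\infty H^\vartheta}\le C\|v\|_{X^\vartheta}$, and $v\mapsto(v(0),Lv)$ identifies $X^\vartheta$ with $H^\vartheta\times Y^\vartheta$ and $\tX$ with $\Sigma^\theta\times\tY$. So these are Banach spaces. We keep the same notation for vector-valued functions.

\section{Linear estimates}\label{linear}
The first lemma uses a weight of Doi's type \cite{doi}.

\begin{lemma}\label{cone}
Let $W\in W^{1,1}(I;L^2)$ have spectrum in $\{|\xi|\le8\lambda,\ \pm\xi_j\ge\lambda/(8\sqrt n)\}$ for one index $j$ and one sign. If $\|A\|_{\ell^1L^\infty}\le K$, then
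\[
\|W\|_{X_\lambda}^2\le C_K\Bigl(\|W(0)\|^2+\iint|W|\,|LW-A\cdot\p W|\Bigr).
\]
\end{lemma}
\begin{proof}
By reflection we may take the plus sign. Let $a_l$ be the supremum of $|A|$ over $t\in I$ and $l\le x_j\le l+1$, so that $\sum_la_l\le K$. Fix $l_0\in\mathbb Z$ and set
\[
\phi(y)=2\langle y-l_0\rangle^{-2}+2\sum_la_l\langle y-l\rangle^{-2}.
\]
Then $|A|\le\phi(x_j)$, $|\phi'|\le\phi\le2(K+1)$ and $\int\phi\le2\pi(K+1)$. Put $\omega=\exp(-C_0\int_{-\infty}^{x_j}\phi)$ and $\kappa=(\phi\omega)^{1/2}$. The functions $\omega^{\pm1}$, $\kappa$ and $\kappa'$ are bounded in terms of $K$ and $C_0$.

On the spectrum of $W$ we can write $\xi_j=\lambda p(\xi/\lambda)$ and $\xi=\lambda q(\xi/\lambda)$, where $p-1,q\in C_0^\infty$ and $p\ge c>0$. The commutators of $\kappa$ with $\lambda p(D/\lambda)$ and $\lambda q(D/\lambda)$ have norm at most $C\|\kappa'\|_{L^\infty}$ on $L^2$. Therefore
\begin{align*}
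\re(\kappa D_jW,\kappa W)&\ge c\lambda\|\kappa W\|^2-C_{K,C_0}\|W\|^2,\\
|(\omega A\cdot\p W,W)|&\le C\lambda\|\kappa W\|^2+C_{K,C_0}\|W\|^2,
\end{align*}
with $c$ and $C$ depending only on $n$. Insert these in
\[
\frac d{dt}(\omega W,W)=-2C_0\re(\kappa D_jW,\kappa W)+2\re(\omega LW,W)
\]
and take $C_0=C_0(n)$ large. We get
\[
\frac d{dt}(\omega W,W)+\lambda\|\kappa W\|^2\le C_K\|W\|^2+2\int|W|\,|LW-A\cdot\p W|\,dx.
\]
Since $\kappa\ge1/C_K$ for $l_0\le x_j\le l_0+1$ and $l_0$ is arbitrary, Gronwall's inequality gives the result.
\end{proof}

For $\lambda\ge2$ we fix $2n$ multipliers $\Gamma_k=\gamma_k(D/\lambda)$, with $\gamma_k\in C_0^\infty$, each supported in one of the sets of Lemma~\ref{cone}, whose sum equals $1$ for $\lambda/4\le|\xi|\le4\lambda$.

\begin{lemma}\label{free}
If $w\in W^{1,1}(I;L^2)$ has spectrum in $\Omega_\lambda$, then
\[
\|w\|_{X_\lambda}+\lambda^{-n/2}\|w\|_{\ell^2L^\infty}+\lambda^{-(n-1)/2}\|w\|_{L^2L^\infty}\le C(\|w(0)\|+\|Lw\|_{Y_\lambda}).
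\]
\end{lemma}
\begin{proof}
For $\lambda\ge2$ and spectrum in $\{\lambda/4\le|\xi|\le4\lambda\}$, Lemma~\ref{cone} gives
\begin{equation}\label{quad}
\|w\|_{X_\lambda}^2\le C\|w(0)\|^2+C\sum_k\iint|\Gamma_kw|\,|\Gamma_kLw|.
\end{equation}
For $\lambda=1$ this holds with the identity in place of the $\Gamma_k$, by the energy identity. The $X_\lambda$-bound follows from \eqref{basic}.

Let $\tilde P_1=\chi(D/2)$ and $\tilde P_\lambda=\chi(D/2\lambda)-\chi(4D/\lambda)$ for $\lambda\ge2$, so that $\tilde P_\lambda w=w$. The kernel $k(t,x)$ of $e^{it\Delta}\tilde P_\lambda$ satisfies $|k|\le C\min\{\lambda^n,|t|^{-n/2}\}$. Integration by parts gives $|k|\le C|x|^{-n-1}$ for $|x|\ge16\lambda|t|$. Hence, for $|t|\le T$,
\[
|k|\le C\lambda^{n-1}|t|^{-1/2},\qquad|k|\le C(\lambda/|x|)^{n/2}1_{\{|x|\le16\lambda T\}}+C|x|^{-n-1}.
\]
Thus $\|k\|_{L^1L^\infty}\le C\lambda^{n-1}$ and $\|k\|_{\ell^1L^\infty}\le C\lambda^n$ on $[-T,T]$.

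Let $(V,V',\kappa)$ be $(\ell^2L^\infty,\ell^2L^1,\lambda^{n/2})$ or $(L^2L^\infty,L^2L^1,\lambda^{(n-1)/2})$. For a bounded compactly supported $h$, solve $L\varphi=\tilde P_\lambda h$, $\varphi(T)=0$. Young's inequality gives $\|\varphi\|_V\le C\kappa^2\|h\|_{V'}$. By \eqref{quad} with time reversed,
\[
\|\varphi\|_{X_\lambda}^2\le C\|\varphi\|_V\|h\|_{V'}\le C\kappa^2\|h\|_{V'}^2.
\]
The bound in $V$ now follows by duality from $\int_I(w,h)\,dt=-(w(0),\varphi(0))-\int_I(Lw,\varphi)\,dt$.
\end{proof}

Derivatives of $\bar w$ are removed by the diagonalization used in \cite{chihara1}.

\begin{lemma}\label{conj}
Let $\lambda\ge2$, and let $w\in W^{1,1}(I;L^2)$ have spectrum in $\Omega_\lambda$ and solve $Lw=A\cdot\p w+B\cdot\p\bar w+g$. Suppose that $A$ and $B$ are continuous and
\[
\|(A,B)\|_{\ell^1L^\infty}\le K,\qquad\|\p(A,B)\|_{L^\infty L^\infty}+\|(\p_tB,\Delta B)\|_{L^1L^\infty}\le K'.
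\]
Then
\[
\|w\|_{X_\lambda}\le C_K(\|w(0)\|+\|g\|_{Y_\lambda})+C_{K,K'}(\|w\|_{L^1L^2}+\lambda^{-1}\|w\|_{X_\lambda}).
\]
\end{lemma}
\begin{proof}
The multiplier $\Lambda=(2i\Delta)^{-1}\p\tilde P_\lambda$ has a kernel of $L^1$-norm $O(\lambda^{-1})$. Put $r=B\cdot\Lambda\bar w$ and $W_k=\Gamma_k(w+r)$. Since $L\bar w=\overline{Lw}-2i\Delta\bar w$, the term $B\cdot\p\bar w$ cancels in $L(w+r)$, and
\begin{align*}
LW_k-A\cdot\p W_k={}&\Gamma_k\Bigl(g+B\cdot\Lambda\overline{Lw}+LB\cdot\Lambda\bar w-2i\sum_j\p_jB\cdot\p_j\Lambda\bar w\Bigr)\\
&+[\Gamma_k,A]\cdot\p w-A\cdot\p\Gamma_kr.
\end{align*}
We have $\|Lw\|_{Y_\lambda}\le CK\lambda\|w\|_{L^1L^2}+\|g\|_{Y_\lambda}$, and $[\Gamma_k,A]$ has norm $O(K'/\lambda)$ on $L^2$. So the right side is bounded in $Y_\lambda$ by
\[
C_K\|g\|_{Y_\lambda}+C_{K,K'}(\|w\|_{L^1L^2}+\lambda^{-1}\|w\|_{L^\infty L^2}).
\]
Apply Lemma~\ref{cone} to each $W_k$. It remains to note that $\|W_k(0)\|\le C_K\|w(0)\|$, $w=\sum_k(W_k-\Gamma_kr)$ and $\|r\|_{X_\lambda}\le CK\lambda^{-1}\|w\|_{X_\lambda}$.
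\end{proof}

The last lemma of this section shows that in $\tX$ multiplication by $x$ costs no more than a derivative.

\begin{lemma}\label{weight}
{\rm(i)} Let $k\ge1$ and $\omega=\jx/(1+\eta\jx)$ with $0\le\eta\le1$. If $v\in C(I;H^k)$ and $Lv\in L^1L^2$, then, uniformly in $\eta$,
\[
\|\omega^kv(t)\|+\|\omega^{k-1}\p v(t)\|\le C\Bigl(\|\omega^kv(0)\|+\|v\|_{L^\infty H^k}+\int_0^t\|\omega^kLv\|\,dt'\Bigr).
\]
{\rm(ii)} If $\|v\|_{\tX}\le1$ and $z=\tilde Zv$, then $\|\jx^{\theta-1}z\|_{L^\infty L^2}\le C$ and
\[
\|z_\lambda\|_{\ell^2L^\infty}+\|\jx^{1/2}z_\lambda\|_{L^2L^\infty}\le C\lambda^{n/2+1-\theta}.
\]
\end{lemma}
\begin{proof}
(i) We may assume $\eta>0$. We have $\omega\ge1/2$, and $\p\omega$, $\p^2\omega$ are uniformly bounded. Take a smooth partition of unity $\psi_Q$ adapted to the unit cubes, and let $\omega_Q$ be a value of $\omega$ on $Q$. Summing the squares of
\[
\omega_Q^{k-1}\|\psi_Qv\|_1\le C(\|\psi_Qv\|_k+\omega_Q^k\|\psi_Qv\|)
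\]
gives $\|\omega^{k-1}\p v\|\le C(\|v\|_k+\|\omega^kv\|)$. Since $|[\Delta,\omega^k]v|\le C\omega^{k-1}|Zv|$, the energy inequality for $\omega^kv$ and Gronwall's inequality prove (i).

(ii) The first bound follows from (i). For $0\le k\le\theta$ we have
\begin{equation}\label{split}
\jx^k\le\lambda^k+\lambda^{k-\theta}\jx^\theta.
\end{equation}
The function $xv_\lambda$ has spectrum in $\Omega_\lambda$, and $L(xv_\lambda)=xLv_\lambda-2i\p v_\lambda$. By \eqref{split} with $k=1$, $\|xv_\lambda(0)\|+\|L(xv_\lambda)\|_{Y_\lambda}\le C\lambda^{1-\theta}$. So Lemma~\ref{free} gives $\|\tilde Zv_\lambda\|_{\ell^2L^\infty}\le C\lambda^{n/2+1-\theta}$.

Let $\varpi$ be the convolution of $\jx^\theta$ with a nonzero, nonnegative Schwartz function with spectrum in $\{|\xi|\le1/4\}$. Then $\varpi$ is comparable to $\jx^\theta$ and $|\p\varpi|+|\Delta\varpi|\le C\jx^{\theta-1}$. By (i), $\|\varpi v_\lambda(0)\|+\|L(\varpi v_\lambda)\|_{L^1L^2}\le C$. Only dyadic frequencies comparable to $\lambda$ occur in $\varpi v_\lambda$, so $\|\varpi v_\lambda\|_{L^2L^\infty}\le C\lambda^{(n-1)/2}$ by Lemma~\ref{free}. The same lemma for $v_\lambda$ and \eqref{split} now give
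\[
\|\jx^kv_\lambda\|_{L^2L^\infty}\le C\lambda^{(n-1)/2+k-\theta}.
\]
Taking $k=1/2$ and $k=3/2<\theta$, we obtain the required bound for $\tilde Zv_\lambda$. Finally,
\begin{equation}\label{xcomm}
(xv)_\lambda=xv_\lambda+[P_\lambda,x](v_{\lambda/2}+v_\lambda+v_{2\lambda}),
\end{equation}
where $v_{1/2}=0$ and $[P_\lambda,x]=\lambda^{-1}q(D/\lambda)$ with $q\in C_0^\infty$. So the same bounds hold for $z_\lambda$.
\end{proof}

\section{Nonlinear estimates}\label{nonlinear}
In this section $v$ may be vector-valued, and $Zv$, $\tilde Zv$ are regarded as real vectors. Let $G(t,z)$ be continuous together with all its $z$-derivatives, and suppose that $G=O(|z|^3)$. A prime denotes the real differential in $z$. The following paralinearization, in the sense of Bony \cite{bony}, is proved by Meyer's telescoping argument \cite{meyer}.

\begin{lemma}\label{para}
{\rm(i)} Let $\theta_0\le\vartheta\le\theta$, $\|v\|_{X^\vartheta}\le R$ and $z=Zv$. Then
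\[
\|P_\lambda G(t,z)-G'(t,z)z_\lambda\|_{Y_\lambda}\le C_G\lambda^{-\vartheta-\delta},\qquad\|G(t,z)\|_{Y^\vartheta}\le C_G.
\]
{\rm(ii)} If $\|v\|_{\tX}\le R$, then $\|G(t,\tilde Zv)\|_{\tY}\le C_G$.

\noindent Here $C_G=C_R\sup_t\|G(t,\cdot)\|_{C^{N+1}(|z|\le CR)}$.
\end{lemma}
\begin{proof}
We normalize the $C^{N+1}$-norm to be $1$ and suppress $t$. In case (i) put $\|z\|_{\mathcal E}=\|z\|_{\ell^2L^\infty}$ and $\|A\|_{\mathcal M}=\|A\|_{\ell^1L^\infty}$. In case (ii) put $\vartheta=\theta$, $z=\tilde Zv$, and add $\|\jx^{1/2}z\|_{L^2L^\infty}$ and $\|\jx A\|_{L^1L^\infty}$ to these two norms respectively. In both cases $\mathcal E\subset L^\infty$ and $\mathcal E\cdot\mathcal E\subset\mathcal M$. The translation $\mathsf t_yg=g(\cdot-y)$ has norm at most $C\langle y\rangle$ on each space. We have
\begin{equation}\label{inputs}
\|z_\mu\|_{\mathcal E}\le CR\mu^{-\delta},\qquad\|Az_\mu\|_{Y_\mu}\le\|A\|_{\mathcal M}\,\mu^{-\vartheta}c_\mu,\qquad\|(c_\mu)\|_{\ell^2}\le CR.
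\end{equation}
The first bound comes from Lemmas~\ref{free} and~\ref{weight}. The second follows from \eqref{basic} for the components $v$ and $\p v$. For $xv$ it follows from \eqref{xcomm} and $\|Axv_\mu\|_{L^1L^2}\le\|xA\|_{L^1L^\infty}\|v_\mu\|_{L^\infty L^2}$. The first bound implies, for $|\gamma|\ge1$,
\begin{equation}\label{holder}
\begin{gathered}
\|z-z_{\le\mu}\|_{\mathcal E}\le C_R\mu^{-\delta},\qquad\|\mathsf t_yz-z\|_{\mathcal E}\le C_R|y|^\delta\langle y\rangle,\\
\|\p^\gamma z_{\le\mu}\|_{\mathcal E}\le C_R\mu^{|\gamma|-\delta}.
\end{gathered}
\end{equation}

Write $G(z)=\sum_\mu A_\mu z_\mu$ with $A_\mu=\int_0^1G'(z_{\le\mu}-\eta z_\mu)\,d\eta$. Since $G''(z)=O(|z|)$, the mean value theorem and the chain rule always produce at least two factors in $\mathcal E$. Hence
\[
\|A_\mu-\mathsf t_{-y}G'(z)\|_{\mathcal M}\le C_R(\mu^{-\delta}+|y|^\delta)\langle y\rangle^2,\qquad\max_{|\gamma|=N}\|\p^\gamma A_\mu\|_{\mathcal M}\le C_R\mu^{N-\delta}.
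\]
Now $P_\lambda G(z)-G'(z)z_\lambda$ is the sum over $\mu$ of $r_{\lambda\mu}=P_\lambda(A_\mu z_\mu)-G'(z)P_\lambda z_\mu$. If $\mu\ge\lambda/8$ and $k_\lambda$ is the kernel of $P_\lambda$, we use
\[
r_{\lambda\mu}=\int k_\lambda(y)\,\mathsf t_y\bigl[(A_\mu-\mathsf t_{-y}G'(z))z_\mu\bigr]\,dy
\]
and get $\|r_{\lambda\mu}\|_{Y_\lambda}\le C_R\lambda^{-\delta}(\mu/\lambda)^{1/2}\mu^{-\vartheta}$. If $\mu\le\lambda/16$, then $r_{\lambda\mu}=P_\lambda[(A_\mu-(A_\mu)_{\le\lambda/8})z_\mu]$, so $\|r_{\lambda\mu}\|_{Y_\lambda}\le C_R\lambda^{-N}\mu^{N-\delta-\vartheta}$. Summation in $\mu$ gives the first estimate of (i), in both cases. Together with \eqref{inputs} for $A=G'(z)$, it gives the bound in $Y^\vartheta$. In case (ii) we also have
\[
\|\jx^\theta G(z)\|_{L^1L^2}\le C\|\jx^{1/2}z\|_{L^2L^\infty}^2\|\jx^{\theta-1}z\|_{L^\infty L^2}\le C_R.\qedhere
\]
\end{proof}

\begin{lemma}\label{analytic}
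The map $F:X^\theta\to Y^\theta$ is real-analytic, and $F'(u)w=f'(Zu)Zw$. Let $G(p,t,z)=O(|z|^3)$ be real-analytic for $p$ near $0\in\R^{n+1}$, $t$ near $I$ and all $z$. Then $(p,v)\mapsto G(p,t,\tilde Zv)\in\tY$ is real-analytic near every point $(0,u)$ of $\R^{n+1}\times\tX$, and its derivatives are the pointwise ones.
\end{lemma}
\begin{proof}
Expand $G(p,t,z+h)=\sum_kG_k(t,z;p,h)$ in homogeneous polynomials of degree $k$ in $(p,h)$. Each $G_k$ is $O((|z|+|h|)^3)$. By Cauchy's inequalities, its $C^{N+1}$-norm in $(z,h)$ on a fixed ball is at most $C^{k+1}$, uniformly for $|p|\le1$ and $t\in I$. Apply Lemma~\ref{para}(ii) to the pair $(u,w)$. It shows that the homogeneous polynomial $(p,w)\mapsto G_k(t,\tilde Zu;p,\tilde Zw)\in\tY$ has norm at most $C^{k+1}$. So the series converges in $\tY$ for small $(p,w)$, and its pointwise sum is $G(p,t,\tilde Z(u+w))$. For $F$ use Lemma~\ref{para}(i) instead.
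\end{proof}

\section{Energy estimates and analytic dependence on the data}\label{energy}
Let $\Phi(z)=O(|z|^2)$ be a smooth function whose values are real-linear maps $\C^{1+n}\to\C$. In the next two lemmas $z=Zu$, where $u$ may be vector-valued.

\begin{lemma}\label{core}
Let $\|u\|_{X^{\theta_0}}\le R$, $w\in X^\theta$ and $r_\lambda=Lw_\lambda-\Phi(z)Zw_\lambda$. Then
\[
\|w\|_{X^\theta}\le C_R\Bigl\{\|w(0)\|_\theta+\Bigl(\sum_\lambda\lambda^{2\theta}\|r_\lambda\|_{Y_\lambda}^2\Bigr)^{1/2}+\|w\|_{L^1H^\theta}+\|w\|_{X^{\theta_0}}\Bigr\}.
\]
\end{lemma}
\begin{proof}
By \eqref{basic} and \eqref{holder},
\[
\|(\Phi(z)-\Phi(z_{\le\nu}))Zw_\lambda\|_{Y_\lambda}\le C_R\nu^{-\delta}\|w_\lambda\|_{X_\lambda}.
\]
The first order coefficients of $\Phi(z_{\le\nu})Z$ satisfy the hypotheses of Lemma~\ref{conj} with $K=C_R$ independent of $\nu$, and with $K'=C_{R,\nu}$. Here we use that $\p_tu_{\le\nu}=i\Delta u_{\le\nu}+(Lu)_{\le\nu}$ belongs to $L^1L^2$, and Bernstein's inequality. For a large $\nu$ depending only on $R$ the displayed term can therefore be absorbed. This gives
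\[
\|w_\lambda\|_{X_\lambda}\le C_R(\|w_\lambda(0)\|+\|r_\lambda\|_{Y_\lambda}+\|w_\lambda\|_{L^1L^2}+\lambda^{-1}\|w_\lambda\|_{X_\lambda}),
\]
which is trivial for $\lambda=1$. Also $\|Lw_\lambda\|_{Y_\lambda}\le\|r_\lambda\|_{Y_\lambda}+C_R\|w_\lambda\|_{X_\lambda}$. Multiply by $\lambda^\theta$, take the $\ell^2$-norm, and use Minkowski's inequality, Lemma~\ref{free} and $\theta-1\le\theta_0$.
\end{proof}

\begin{lemma}\label{iso}
If $\|u\|_{X^\theta}\le R$, then $w\mapsto(w(0),Lw-\Phi(z)Zw)$ is an isomorphism of $X^\theta$ onto $H^\theta\times Y^\theta$, with inverse bounded by $C_R$. If $u\in\tX$, it is also an isomorphism of $\tX$ onto $\Sigma^\theta\times\tY$.
\end{lemma}
\begin{proof}
Both maps are bounded by Lemma~\ref{para} with $G(z,h)=\Phi(z)h$. The same lemma with $\vartheta=\theta_0$, applied to $(u,w/\|w\|_{X^{\theta_0}})$, and \eqref{basic} give
\[
\|P_\lambda(\Phi(z)Zw)-\Phi(z)Zw_\lambda\|_{Y_\lambda}\le C_R(\lambda^{-\theta-\delta/2}+\|u_\lambda\|_{X_\lambda})\|w\|_{X^{\theta_0}}.
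\]
Put $g=Lw-\Phi(z)Zw$. Since $\theta-1>n/2$, we have $\|\Phi(z)Zw\|_{Y^{\theta-1}}\le C_R\|w\|_{L^1H^\theta}$. Moreover $\|w\|_{X^{\theta_0}}\le\eta\|w\|_{X^\theta}+C_\eta\|w\|_{X^{\theta-1}}$ for every $\eta>0$. Hence Lemma~\ref{core} yields
\[
\|w\|_{X^\theta}\le C_R(\|w(0)\|_\theta+\|g\|_{Y^\theta}+\|w\|_{L^1H^\theta}).
\]
This holds on every $[0,t]\subset I$, so Gronwall's inequality removes the last term. In the weighted case we use in addition
\[
\|\jx^\theta\Phi(z)Zw(t)\|\le C\|\jx^{1/2}z(t)\|_{L^\infty}^2\|\jx^{\theta-1}Zw(t)\|.
\]
The squared factor is integrable in time by Lemma~\ref{weight}(ii). Lemma~\ref{weight}(i) and Gronwall's inequality then give $\|w\|_{\tX}\le C(\|w(0)\|_{\Sigma^\theta}+\|g\|_{\tY})$.

These estimates are uniform when $\Phi$ is multiplied by a number in $[0,1]$, and the lemma is true for $\Phi=0$. Surjectivity follows by the method of continuity.
\end{proof}

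We write $\mathcal L_uw=(w(0),Lw-F'(u)w)$. We shall use the analytic inverse and implicit function theorems in Banach spaces \cite[Chapter~4]{buffoni}: if an analytic equation has an invertible derivative in the unknown, then its locally unique solution is analytic in the parameters.

\begin{lemma}\label{lwp}
{\rm(i)} For every $R>0$ there is $T>0$ such that \eqref{pde} has a solution in $X^\theta$ whenever $\|u_0\|_\theta\le R$.

{\rm(ii)} On any $I$, solutions are unique in $X^\theta$. If $\theta>n/2+2$, they are unique in $C(I;H^\theta)$.

{\rm(iii)} If $u\in X^\theta$ is a solution on $I$, then all $\phi$ near $u_0$ in $H^\theta$ have solutions $u^\phi\in X^\theta$ on $I$, and $\phi\mapsto u^\phi$ is real-analytic.
\end{lemma}
\begin{proof}
Part (iii) follows from Lemmas~\ref{analytic} and~\ref{iso}. The difference $w$ of two solutions $u$, $u'$ solves $Lw=\Phi(Zu,Zu')Zw$, where $\Phi(z,z')=\int_0^1f'(z'+\eta(z-z'))\,d\eta$. So uniqueness in $X^\theta$ follows from Lemma~\ref{iso}. A solution in $C(I;H^\theta)$ belongs to $X^{\theta-1}$, which gives the rest of (ii).

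For (i), let $T\le1$ and let $u\in X^\theta$ be a solution with $\|u(0)\|_\theta\le R$ and $\|u\|_{X^{\theta_0}}\le2R$. Lemma~\ref{para} with $\vartheta=\theta_0$, Lemma~\ref{core} with $w=u$, and Gronwall's inequality give $\|u\|_{X^\theta}\le C_R$. Then $\|F(u)\|_{Y^{\theta-1}}\le C_RT$, and by interpolation
\[
\|u\|_{X^{\theta_0}}\le R+C_RT^{\delta/2}\le3R/2
\]
if $T=T(R)$ is small. Now solve the ordinary differential equation $du/d\eta=\mathcal L_u^{-1}(u_0,0)$ in $X^\theta$, with $u=0$ at $\eta=0$. Its right side is locally Lipschitz, and bounded on bounded sets. Its solution solves \eqref{pde} with data $\eta u_0$. By the estimates just proved and continuity in $\eta$, it stays bounded for $\eta\le1$, so it exists up to $\eta=1$.
\end{proof}

Solutions in $X^\theta$ on adjacent intervals can be joined. This defines the maximal solution, and shows that $\|u(t)\|_\theta$ is unbounded near $T_+$ if $T_+<\infty$. Decay persists on the whole interval of existence:

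\begin{lemma}\label{persist}
Let $u\in X^\theta$ solve \eqref{pde}. If $u_0\in\Sigma^\theta$, then $u\in\tX$. If $u_0\in\Sch$, then $u\in C^\infty(I;\Sch)$.
\end{lemma}
\begin{proof}
Let $\omega$ be as in Lemma~\ref{weight} with $\eta>0$. Since $|F(u)|\le C|Zu|^3$, at each time
\[
\|\omega^kF(u)\|\le C\Bigl(\sum_\lambda\lambda\|\omega^{k/3}u_\lambda\|_{L^6}\Bigr)^3\le C\beta(t)\|\omega^ku\|,\qquad\beta=\Bigl(\sum_\lambda\lambda\|u_\lambda\|_{L^\infty}^{2/3}\Bigr)^3.
\]
By Lemma~\ref{free},
\[
\|\beta\|_{L^1(I)}^{1/3}\le\sum_\lambda\lambda\|u_\lambda\|_{L^2L^\infty}^{2/3}\le C\sum_\lambda\lambda^{(n+2-2\theta)/3}<\infty.
\]
Suppose that $u\in C(I;H^k)$ and $\jx^ku_0\in L^2$. Use Lemma~\ref{weight}(i) and Gronwall's inequality, and let $\eta\to0$. We get $\jx^ku\in L^\infty L^2$ and $\jx^kF(u)\in L^1L^2$. With $k=\theta$ this is the first assertion.

If $u_0\in\Sch$, then $y\mapsto u(\cdot,\cdot+y)\in X^\theta$ is smooth by Lemma~\ref{lwp}(ii), (iii). So $u\in C(I;H^k)$ for all $k$. The weighted bounds and interpolation give $u\in C(I;\Sch)$, and the equation gives smoothness in time.
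\end{proof}

\section{Gevrey estimates of solutions}\label{proof}
In this section and the next we fix $T<T'<T_+$, and all spaces refer to $I=[0,T]$. For small $p=(a,b)\in\R^n\times\R$ set
\[
d=1+bt,\qquad\psi=\frac{b|x|^2-2a\cdot x-t\,a\cdot a}{4d},\qquad e_p=e^{i(b|x|^2-2a\cdot x)/4}.
\]
For a solution $u$ on $[0,T']$ define
\begin{equation}\label{trans}
u_p(t,x)=d^{-n/2}e^{i\psi}u(t^*,x^*),\qquad t^*=\frac td,\quad x^*=\frac{x+ta}d,\quad t\in I.
\end{equation}
We have $L(d^{-n/2}e^{i\psi})=0$ and $\p\psi=(bx-a)/2d$. It follows that $Lu_p=d^{-n/2-2}e^{i\psi}(Lu)(t^*,x^*)$ and
\begin{equation}\label{Zp}
(Zu)(t^*,x^*)=d^{n/2}e^{-i\psi}Z_pu_p,\qquad Z_pv=\bigl(v,\ d\,\p v+\tfrac i2(a-bx)v\bigr).
\end{equation}
So $v=u_p$ has initial value $e_pu_0$ and solves
\begin{equation}\label{teq}
Lv=\mathcal F_p(v):=d^{-n/2-2}e^{i\psi}f(d^{n/2}e^{-i\psi}Z_pv).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
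\emph{Step 1: analytic dependence on $p$.} By \eqref{gauge}, $\mathcal F_p(v)=d^{-n/2-2}f(d^{n/2}Z_pv)$, which has the form treated in Lemma~\ref{analytic}. By Lemmas~\ref{persist} and~\ref{iso}, $u\in\tX$ and $\mathcal L_u:\tX\to\Sigma^\theta\times\tY$ is invertible. Hence there is a real-analytic map $S(p,\phi)$, defined near $(0,u_0)\in\R^{n+1}\times\Sigma^\theta$, whose value is the only solution of \eqref{teq} with data $\phi$ in an open neighbourhood of $u$ in $\tX$. We claim that for small $p$
\begin{equation}\label{ident}
u_p=S(p,e_pu_0).
\end{equation}
Take $\phi_j\in\Sch$ with $\jx^k(\phi_j-u_0)\to0$ in $H^\theta$ for all $k$. Then $e_p\phi_j\to e_pu_0$ in $\Sigma^\theta$, uniformly for $|p|\le1$. For large $j$ the solution $u^j$ with data $\phi_j$ belongs to $C^\infty([0,T'];\Sch)$, and $u^j\to u$ uniformly. On a ball of parameters independent of $j$, both $u^j_p$ and $S(p,e_p\phi_j)$ are continuous families in $\tX$ of solutions of the same problem. They agree at $p=0$ by Lemma~\ref{lwp}(ii). The set where they agree is closed, and it is open by local uniqueness. So they agree on the ball, and letting $j\to\infty$ gives \eqref{ident}.

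\emph{Step 2: Gevrey bounds in $p$.} The map $p\mapsto e_pu_0\in\Sigma^\theta$ is smooth. With $k=2m+|\alpha|$, the inequality $\sup_{r>0}r^ke^{-\ep r^{1/s}/2}\le C^kk!^s$ and Leibniz' rule give
\begin{align*}
\||x|^{2m}x^\alpha u_0\|_{\Sigma^\theta}&\le C\|\jx^\theta|x|^{2m}x^\alpha e^{-\ep\jx^{1/s}}\|_{\mathscr B^N}\\
&\le C^{k+1}k!^s\le C_1^{k+1}m!^\tau\alpha!^\sigma.
\end{align*}
For a formal series $U=\sum U_{m\alpha}b^ma^\alpha$ with coefficients in a Banach space, put
\[
[U]_r=\sum_{m,\alpha}r^{m+|\alpha|}m!^{1-\tau}\alpha!^{1-\sigma}\|U_{m\alpha}\|.
\]
Since $\tau,\sigma\ge1$, every bounded multilinear map $B$ satisfies $[B(U^1,\dots,U^k)]_r\le\|B\|\prod_j[U^j]_r$. The norm $[\,\cdot\,]_r$ of the Taylor series of $(p,e_pu_0-u_0)$ at $p=0$ tends to $0$ with $r$. Substitute this series in the convergent power series of $S$ at $(0,u_0)$. By \eqref{ident}, $p\mapsto u_p\in\tX$ is smooth, and its Taylor series has finite norm for small $r$. Its coefficients therefore satisfy
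\begin{equation}\label{coef}
\sup_{t\in I}\|U_{m\alpha}(t)\|_\theta\le C^{1+m+|\alpha|}m!^{\tau-1}\alpha!^{\sigma-1}.
\end{equation}

\emph{Step 3: return to $(t,x)$.} Fix $t\in(0,T]$ and $x$. For small $(h,y)\in\R\times\R^n$ choose
\[
d=(1+t\jx^{-2}h)^{-1},\qquad b=-d\jx^{-2}h,\qquad a=bx+d\jx^{-1}y.
\]
Then indeed $d=1+bt$, and \eqref{trans} becomes
\begin{equation}\label{return}
u(t+t^2\jx^{-2}h,\ x+t\jx^{-1}y)=d^{n/2}e^{-i\psi}u_{(a,b)}(t,x).
\end{equation}
In particular $u$ is smooth for $t>0$. As functions of $x$, the quantities $d^{\pm1/2}$, $a$, $b$, $a\cdot x$ and $b|x|^2$ lie in the Banach algebra $\mathscr B^N$. They are bounded and holomorphic in $(h,y)$ on a complex polydisc, uniformly in $t\in I$. The same is then true of $d^{n/2}e^{-i\psi}$.

Let $c_{m\alpha}^{k\beta}(t,x)$ be the coefficient of $h^my^\alpha$ in $d^{n/2}e^{-i\psi}b^ka^\beta$. Since $b$ is divisible by $h$ and $a$ vanishes at $(h,y)=0$, this coefficient is zero unless $k\le m$ and $k+|\beta|\le m+|\alpha|$. In that range Cauchy's inequalities give $\|c_{m\alpha}^{k\beta}(t)\|_{\mathscr B^N}\le C^{1+m+|\alpha|}$, and $\tau\ge\sigma\ge1$ gives
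\[
k!^{\tau-1}\beta!^{\sigma-1}\le m!^{\tau-\sigma}(m+|\alpha|)!^{\sigma-1}\le C^{m+|\alpha|}m!^{\tau-1}\alpha!^{\sigma-1}.
\]
Comparing Taylor coefficients in \eqref{return}, we find
\[
\frac{t^{2m+|\alpha|}}{m!\,\alpha!}\jx^{-2m-|\alpha|}\p_t^m\p^\alpha u=\sum_{k,\beta}c_{m\alpha}^{k\beta}U_{k\beta}.
\]
The sum has at most $C^{1+m+|\alpha|}$ terms, and $\mathscr B^N$ acts boundedly on $H^\theta$ by multiplication. So \eqref{coef} implies \eqref{gev}.
\end{proof}

\section{Holomorphic nonlinearities}\label{holsec}
Let $f=\sum_{k\ge3}f_k$ be holomorphic, with $f_k$ homogeneous of degree $k$. The phase no longer cancels in \eqref{teq}:
\begin{equation}\label{series}
\mathcal F_p(v)=\sum_{k\ge3}d^{(k-1)n/2-2}e^{-i(k-1)\psi}f_k(Z_pv).
\end{equation}
But only positive powers of $e^{-i\psi}$ occur, which allows $b$ to move into a half-plane. For a function $E(t,x)$ put $\|E\|_*=\max_{|\gamma|\le N}\|\jx^{-|\gamma|}\p^\gamma E\|_{L^\infty L^\infty}$.

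\begin{lemma}\label{mult}
We have $\|Eg\|_{\tY}\le C\|E\|_*\|g\|_{\tY}$. Moreover, $C^\infty(I;\Sch)$ is dense in $\tX$.
\end{lemma}
\begin{proof}
Let $\chi_\mu=\chi(x/\mu)$ and $\chi_{1/2}=0$. Then $g=\sum_\mu g^\mu$ with
\[
g^\mu=\chi_{\mu/2}g_\mu+(\chi_\mu-\chi_{\mu/2})g_{\le\mu}.
\]
Let $g^*$ be the Hardy--Littlewood maximal function in $x$ of $\jx^\theta g$. Then $\jx^\theta|\p^\gamma g_{\le\mu}|\le C\mu^{|\gamma|}g^*$. As $|x|\le2\mu$ on the support of $g^\mu$, for $|\gamma|\le N$ we get $\|\p^\gamma(Eg^\mu)\|_{Y_\mu}\le C\|E\|_*\mu^{|\gamma|-\theta}c_\mu$, where
\[
c_\mu=\mu^\theta\|g_\mu\|_{Y_\mu}+\|1_{\{\mu/2\le\jx\le3\mu\}}g^*\|_{L^1L^2}.
\]
Minkowski's inequality and the maximal theorem give $\|(c_\mu)\|_{\ell^2}\le C\|g\|_{\tY}$. By \eqref{basic},
\[
\lambda^\theta\|P_\lambda(Eg^\mu)\|_{Y_\lambda}\le C\|E\|_*\min\{(\lambda/\mu)^{\theta-1/2},(\mu/\lambda)^{N-\theta}\}\,c_\mu.
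\]
This proves the estimate, its weighted part being obvious. With $E=1$ it also shows that the partial sums $\chi_\mu g_{\le\mu}$ converge to $g$ in $\tY$. Mollifying them in time, we see that $C^\infty(I;\Sch)$ is dense in $\tY$. Density in $\tX$ follows from Duhamel's formula.
\end{proof}

For $x_0\in\R^n$ and $r>0$ let $\mathcal D_r=\{b\in\C:|b|\le r\langle x_0\rangle^{-2},\ \im b\le0\}$. In the rest of this section $p=(bx_0,b)$.

\begin{lemma}\label{half}
Let $u\in\tX$ solve \eqref{pde}. There are $r>0$ and an open ball about $u$ in $\tX$, both independent of $x_0$, with the following property. If $b\in\mathcal D_r$ and $\|\phi-u_0\|_{\Sigma^\theta}<r$, then \eqref{teq} has exactly one solution $S(b,\phi)$ with data $\phi$ in this ball. The map $S$ is continuous, and it is holomorphic when $b$ is in the interior of $\mathcal D_r$.
\end{lemma}
\begin{proof}
For $b\in\mathcal D_r$ we have $|a|,|b|\le r$, $\im(b/d)=|d|^{-2}\im b\le0$ and
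\[
4\psi=(b/d)|x-x_0|^2-b|x_0|^2.
\]
Hence $|e^{-i\psi}|\le e^{r/4}$ and $\|e^{-ik\psi}\|_*\le C^k$ for small $r$. By Lemmas~\ref{para} and~\ref{mult}, the series \eqref{series} converges in $\tY$, uniformly in $x_0$, $b$ and $v$ in bounded subsets of $\tX$. So $\mathcal F_p$ is holomorphic in $v$, and its first two derivatives are uniformly bounded on bounded sets.

We claim that, for every $v\in\tX$, the map $b\mapsto\mathcal F_p(v)$ is continuous on $\mathcal D_r$ and holomorphic inside, and that
\begin{equation}\label{small}
\lim_{r\to0}\ \sup_{x_0}\ \sup_{b\in\mathcal D_r}\bigl(\|\mathcal F_p(v)-F(v)\|_{\tY}+\|\mathcal F_p'(v)-F'(v)\|_{\tX\to\tY}\bigr)=0.
\end{equation}
By the uniform bounds and density we may assume $v\in C^\infty(I;\Sch)$. Then continuity and holomorphy hold with values in $C(I;\Sch)$. As $r\to0$, $e^{-i\psi}\to1$ locally uniformly with all $x$-derivatives, and these derivatives obey uniform polynomial bounds. Hence $\mathcal F_p(v)\to F(v)$ in $C(I;\Sch)$, and $\mathcal F_p'(v)w-F'(v)w=A\cdot\tilde Zw$ with $A\to0$ in $C(I;\Sch)$. For large $K$ the function $\jx^{-K}$ belongs to $\tX$. So $w\mapsto\jx^{-2K}\tilde Zw$ is bounded from $\tX$ to $\tY$ by Lemma~\ref{para}. Since $\|\jx^{2K}A\|_*\to0$, Lemma~\ref{mult} gives \eqref{small}.

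The isomorphism $\mathcal L_u$ is now complex-linear. By \eqref{small} with $v=u$, the map
\[
v\longmapsto v-\mathcal L_u^{-1}\bigl(v(0)-\phi,\ Lv-\mathcal F_p(v)\bigr)
\]
is a uniform contraction of a small closed ball about $u$ into its interior when $r$ is small. Its iterates starting from $u$ are continuous in $(b,\phi)$ and holomorphic in the interior. So is their uniform limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hol}]
We may assume $s\ge1/2$.

\emph{Step 1: approximation.} For large $R$ take $g_R\in\Sch$ with $\|g_R-e^{\ep\jx^{1/s}}u_0\|_\theta\le e^{-R^{1/s}}$, and set $\phi_R=\chi(x/R)e^{-\ep\jx^{1/s}}g_R$. Then $\|\phi_R-u_0\|_{\Sigma^\theta}\le Ce^{-cR^{1/s}}$. Let $u^R\in C^\infty([0,T'];\Sch)$ be the solution with data $\phi_R$, and put $z^R=Zu^R$, $z=Zu$. By Lemma~\ref{lwp}(iii), the $u^R$ are bounded in $C([0,T'];H^\theta)$ and
\begin{equation}\label{approx}
|z^R-z|\le Ce^{-cR^{1/s}}\quad\text{on}\quad[0,T']\times\R^n.
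\end{equation}
Put $\beta_R=c_0R^{1/s-2}\le c_0$, where $c_0>0$ is small. If $a$, $b$ are complex and $|a|,|b|\le\beta_R$, then $|b||x|^2+|a||x|\le Cc_0\jx^{1/s}$ for $|x|\le2R$. Hence $\|(e_p-1)\phi_R\|_{\Sigma^\theta}\le Cc_0$. We fix $c_0$ and $R_0$ so that Lemma~\ref{half} applies to $b\in\mathcal D_{\beta_R}$ and $\phi=e_p\phi_R$ whenever $R\ge R_0$.

\emph{Step 2: continuation to $\im t>0$.} Fix $(t,x_0)\in(0,T]\times\R^n$ and put $\ell=t/\langle x_0\rangle$. For real $b\in\mathcal D_{\beta_R}$, the argument used for \eqref{ident} gives $u^R_p=S(b,e_p\phi_R)$. At $x=x_0$ we have $x^*=x_0$ and $a-bx=0$, so \eqref{Zp} reads
\[
z^R(t^*,x_0)=d^{n/2}e^{ib|x_0|^2/4}(v,d\,\p v)(t,x_0),\qquad v=S(b,e_p\phi_R),
\]
with $b=1/t^*-1/t$. If $c_0T\le1$, $|t^*-t|\le\beta_R\ell^2/2$ and $\im t^*\ge0$, then $b\in\mathcal D_{\beta_R}$. Thus $z^R(\cdot,x_0)$ extends to this half-disc. The extension is continuous, holomorphic inside, and bounded independently of $R$, $t$ and $x_0$.

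\emph{Step 3: continuation to $\im t<0$.} For each $t'\in[0,T']$ solve
\[
\p_yU=\Delta U-iF(U),\qquad U|_{y=0}=u^R(t').
\]
Since $\|e^{y\Delta}\|_{H^{\theta-1}\to H^\theta}\le Cy^{-1/2}$ for $0<y\le1$, Picard iteration gives a solution in $C([0,y_0];H^\theta)$, with $y_0>0$ and a bound independent of $R$ and $t'$. The solution depends smoothly on its data, and retains their higher Sobolev regularity. Both $\p_{t'}U$ and $i\p_yU$ solve the complex-linear equation $\p_yw=\Delta w-iF'(U)w$. They agree at $y=0$ by \eqref{pde}, so they agree everywhere. Hence $U$ is a holomorphic function of $t'-iy$.

Decrease $c_0$ so that $c_0T^2\le\min\{y_0,T'-T\}$. By Morera's theorem, $z^R(\cdot,x_0)$ is holomorphic and uniformly bounded in the whole disc $|t^*-t|<\beta_R\ell^2/2$.

\emph{Step 4: time derivatives.} By \eqref{approx} and the two-constants theorem, $|z^{2R}-z^R|\le Ce^{-c'R^{1/s}}$ for $x=x_0$ and $|t^*-t|\le\beta_{2R}\ell^2/4$. Apply Cauchy's inequalities to the terms of $z=z^{R_0}+\sum_R(z^{2R}-z^R)$, where $R=R_0,2R_0,4R_0,\dots$. We find that $\p_t^mz$ is continuous for $t>0$ and
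\begin{equation}\label{time}
\ell^{2m}|\p_t^mz(t,x_0)|\le C^{m+1}m!\sum_RR^{(2-1/s)m}e^{-c'R^{1/s}}\le C_1^{m+1}m!^{\tau}.
\end{equation}

\emph{Step 5: space derivatives.} We use a majorant argument of the kind that is classical for elliptic equations. Interior regularity for $i\Delta\p_t^mu=\p_t^{m+1}u-\p_t^mf(z)$ first shows that $u$ is smooth for $t>0$. The function $\zeta(t',x)=z(t+\ell^2t',x_0+\ell x)$ satisfies
\[
i\Delta\zeta=\p_{t'}\zeta-\bigl(\ell^2f(\zeta),\ \ell\,\p[f(\zeta)]\bigr),\qquad\ell\le T.
\]
Define
\[
[\zeta]_{m,k}=\max_{|\alpha|=k}\sup_{|x|<1}(1-|x|)^k|\p_{t'}^m\p^\alpha\zeta(0,x)|,\qquad M_{m,k}=m!^{\tau-\sigma}(m+k)!^\sigma,
\]
and $S_J[\zeta]=\sum_{m+k\le J}r^{m+k}[\zeta]_{m,k}/M_{m,k}$ for $0\le r\le1$. Leibniz' rule and $\binom m{m'}\binom k{k'}\le\binom{m+k}{m'+k'}$ show that $S_J$ is submultiplicative. Hence $S_J[f(\zeta)]\le\Psi(S_J[\zeta])$, where $\Psi$ is the entire majorant of the Taylor series of $f$. By \eqref{time}, for small $r$ the terms of $S_J[\zeta]$ with $k=0$ sum to at most a constant $C_2$.

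Put $l=m+k+1$ and let $0<\eta\le1/2$. Apply the gradient estimate for Poisson's equation,
\[
|\p W(x)|\le C\varrho^{-1}\sup_{B(x,\varrho)}|W|+C\varrho\sup_{B(x,\varrho)}|\Delta W|,
\]
to $W=\p_{t'}^m\p^\alpha\zeta(0,\cdot)$ with $\varrho=\eta(1-|x|)l^{-\sigma}$. Since $(1-\eta/l)^{-l}$ is bounded, we get
\[
[\zeta]_{m,k+1}\le C\eta^{-1}l^\sigma[\zeta]_{m,k}+C\eta l^{-\sigma}\bigl([\zeta]_{m+1,k}+[f(\zeta)]_{m,k}+[f(\zeta)]_{m,k+1}\bigr).
\]
We have $M_{m,k+1}=l^\sigma M_{m,k}$, and $M_{m+1,k}\le l^\sigma M_{m,k+1}$ because $\tau\le2\sigma$. Multiply by $r^l/M_{m,k+1}$ and sum over $l\le J$. With $S_J=S_J[\zeta]$ this gives
\[
S_J\le C_2+C\eta^{-1}rS_J+C\eta(S_J+\Psi(S_J)).
\]
Choose $\eta$ and then $r_0>0$ so that, for $r\le r_0$, the inequality $S_J\le2C_2$ implies $S_J\le3C_2/2$. Now $S_J$ is continuous in $r$ and at most $C_2$ at $r=0$. So $S_J\le2C_2$ at $r=r_0$ for every $J$. All constants are independent of $(t,x_0)$. Evaluation at $x=0$ and the bound $M_{m,|\alpha|}\le C^{m+|\alpha|}m!^\tau\alpha!^\sigma$ yield \eqref{gevinf}.
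\end{proof}

\section{Concluding remarks on optimality}\label{remarks}
The thresholds $2s$ and $s$ come from the free equation, and the threshold $1$ in time comes from the initial plane. The threshold $1$ in space is a nonlinear effect. We treat them in this order.

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Write $u_0=c\phi$ and $v=e^{it\Delta}\phi$. Then
\begin{gather*}
v(t,x)=(4\pi it)^{-n/2}e^{i|x|^2/4t}\,V(x/t,\ 1/t-1/t_0),\\
V(a,b)=\int e^{i(b|y|^2-2a\cdot y)/4-2\ep\langle y\rangle^{1/s}}dy.
\end{gather*}
Up to constant factors, $\p_b^mV(0)$ and $\p_{a_1}^{2m}V(0)$ are integrals of nonnegative functions. Restricting them to the unit ball about $(m^s+1,0,\dots,0)$ gives
\[
|\p_b^mV(0)|\ge C^{-m-1}m!^{2s},\qquad|\p_{a_1}^{2m}V(0)|\ge C^{-m-1}(2m)!^s.
\]
Gevrey classes of order $\kappa\ge1$ are stable under analytic changes of variable and under multiplication by analytic functions. So $v(\cdot,0)$ is of no order $\kappa\in[1,2s)$ near $t_0$, and the restriction of $v(t_0,\cdot)$ to the $x_1$-axis is of no order $\kappa\in[1,s)$ near $0$.

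Fix $\kappa\in[1,2s)$ and $0<\varrho<t_0$, and put $\ell_k(g)=\int_0^\pi g(t_0+\varrho\cos y)\cos ky\,dy$. If $g$ is of Gevrey order $\kappa$ on $[t_0-\varrho,t_0+\varrho]$, then $|\ell_k(g)|\le C\exp(-k^{1/\kappa}/C)$. Conversely, this bound implies order $\kappa$ in the open interval.

Apply Lemma~\ref{lwp}(iii) to the zero solution on $[0,2t_0]$. It shows that $u^{c\phi}=cv+O(c^2)$ is a convergent power series in $c$. For suitable $r,C>0$ the functions $h_k(c)=\ell_k(u^{c\phi}(\cdot,0))/(Cc)$ therefore extend holomorphically to $|c|<2r$, with $|h_k|\le1$. By the first paragraph, $k^{-1/\kappa}\log(1/|h_k(0)|)\to0$ along a subsequence.

Every nonnegative superharmonic function $U$ in this disc satisfies $\int_{-r}^rU\,dc\le C\,U(0)$. Indeed, this holds for positive harmonic functions by Harnack's inequality, and for Green's function uniformly in its pole; the general case follows from the Riesz decomposition. Apply this to $\log(1/|h_k|)$. By Fatou's lemma,
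\[
\liminf_{k\to\infty}k^{-1/\kappa}\log(1/|h_k(c)|)=0\quad\text{for almost every }c\in(-r,r).
\]
For such $c$, the function $u^{c\phi}(\cdot,0)$ is not of order $\kappa$ on $[t_0-\varrho,t_0+\varrho]$. Letting $\kappa$ and $\varrho$ run through rational values proves the assertion in time. The same argument on the $x_1$-axis proves the assertion in space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Suppose that \eqref{gevinf} holds with a time exponent less than $1$. Then, for every $x$, the function $u(\cdot,x)$ agrees on $(0,T]$ with an entire function. By Lemma~\ref{persist}, $u$ is smooth up to $t=0$. For $x\notin\operatorname{supp}u_0$ the equation gives $\p_t^mu(0,x)=0$ for all $m$, so $u(\cdot,x)=0$. Thus $u(t)$ has compact support. It is also real-analytic for $t>0$, by Theorem~\ref{main} or~\ref{hol}. Hence $u=0$, contrary to $u_0\ne0$.
\end{proof}

For the last part we use the following fact \cite[Theorem~4.4.5]{hormander}. If $\varphi$ is plurisubharmonic in the unit ball of $\C^n$, $\varphi(0)=0$ and $\varphi<1$, then
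\begin{equation}\label{psh}
\int_{|x|<1/2}e^{-\varphi}\le C_n.
\end{equation}
It plays the role of Nevanlinna's lemma on the logarithmic derivative.

\begin{proof}[Proof of Theorem~\ref{sharp}(iii)]
Put $h=q(u,\p u)$. It suffices to show that $h(t_1,\cdot)=0$ whenever $t_1\in(0,T)$ and $u(t_1)\ne0$. After a translation in $x$, we have $|u(t,0)|\ge c>0$ on a compact interval $I_1\subset(0,T)$ about $t_1$.

By hypothesis, $u(t)$ and $\p_tu(t)$ extend to entire functions of $x\in\C^n$, and the extension of $u$ is $C^1$ in $t$. For some $\kappa\ge1$,
\[
|u|+|\p_tu|+|\Delta u|\le\exp(Cr^\kappa)\quad\text{for}\quad t\in I_1,\ |x|\le4r,\ r\ge2.
\]
From now on $\p_j$ is the holomorphic derivative and $\Delta=\sum\p_j^2$. Extend $\bar u$ by $\overline{u(t,\bar x)}$. Then $h$ is continuous on $I_1\times\C^n$ and entire in $x$, and $\p_tu=i\Delta u+hu$ there.

Let $\gamma=c_1r^{-\kappa}$ with $c_1>0$ small. Applying \eqref{psh} to $\gamma\log|u(t,4rx)/u(t,0)|$ gives
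\begin{equation}\label{neg}
\int_{|x|<2r}|u(t)|^{-\gamma}\le Cr^{2n}.
\end{equation}
So the integral of $\log^+(1/|u|)$ over this ball is $O(r^{\kappa+2n})$. Fix $x_0\in\C^n$ with $|x_0|\le r$. The sub-mean inequality for $\log|h|\le\log|\p_tu-i\Delta u|+\log^+(1/|u|)$ shows that $|h|\le\exp(Cr^{\kappa+2n})$ on $B(x_0,1)$. Put $K=2\kappa+2n+1$ and $\eta=\exp(-r^K)$. Since $\eta/(|u|^2+\eta)\le\eta^{\gamma/2}|u|^{-\gamma}$, we deduce from \eqref{neg} that
\begin{equation}\label{err}
\int_{B(x_0,1)}\frac{\eta|h|}{|u|^2+\eta}\le C,
\end{equation}
uniformly in $r$, $x_0$ and $t\in I_1$.

The function $w=\log(1+|u|^2/\eta)$ is smooth, nonnegative and subharmonic in $x\in\R^{2n}$, and $w\le Cr^K$ on $B(x_0,2)$. Caccioppoli's inequality gives $\int_{B(x_0,1)}|\nabla w|^2\le Cr^{2K}$. A direct computation shows that $\p_j^2w+(\p_jw)^2=\overline{u(t,x)}\,\p_j^2u/(|u|^2+\eta)$. Therefore
\[
\re h=\frac12\p_tw-\re\Bigl\{i\sum_j\bigl(\p_j^2w+(\p_jw)^2\bigr)\Bigr\}+\frac{\eta\re h}{|u|^2+\eta}.
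\]
Multiply by a radial test function of integral $1$ on $B(x_0,1)$, and integrate in $x$ and over $[t',t'']\subset I_1$. On the left use the mean value property of the harmonic function $\re h$. On the right integrate $\p_j^2w$ by parts and use \eqref{err}. The result is
\[
\Bigl|\re\int_{t'}^{t''}h(t,x_0)\,dt\Bigr|\le Cr^{2K}\quad\text{for}\quad|x_0|\le r.
\]
By the Borel--Carath\'eodory inequality, the entire function $\int_{t'}^{t''}h\,dt$ is a polynomial. It tends to $0$ at infinity in $\R^n$, because $q(0)=0$ and $Zu\in C(I_1;H^{\theta-1})$. So it vanishes. As $t'$ and $t''$ are arbitrary, $h=0$ on $I_1\times\R^n$.
\end{proof}

\end{document}
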